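\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\A{{\mathcal A}}
\def\D{{\mathcal D}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\H{{\mathcal H}}
\def\N{{\mathcal N}}
\def\S{{\mathcal S}}
\def\V{{\mathcal V}}
\def\W{{\mathcal W}}
\def\m{{\bf m}}
\def\n{{\mathfrak n}}
\def\Exp{{\rm Exp}}
\def\im{{\rm Im}\,}
\def\diffc{{{\rm Diff}_c(\RR)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Local uniqueness of the positive energy representations of
the diffeomorphism group of the line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $U$ be a smooth projective unitary representation, with central charge
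$c\geq 1$, of the group of compactly supported diffeomorphisms of the line.
Suppose that the flow of a single nonzero, nonnegative vector field has a
generator which is bounded from below. We show that on every bounded interval
$U$ is then unitarily equivalent to the vacuum representation. No lowest
weight vector, ground state or M\"obius symmetry is assumed. In particular,
for $c\geq1$ every such representation with positive energy for the
translations is a representation of the Virasoro net, and local equivalence to
the vacuum is characterized by a quantum energy inequality. For $c<1$ we prove
only that $c$ is zero or belongs to the discrete series.
\end{abstract}

\section{Introduction}

A chiral theory on a light ray carries a projective unitary representation
$U$ of the group $\diffc$ of compactly supported diffeomorphisms. Its
generators $T(f)$ form the stress-energy field and satisfy the Virasoro
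relations with some central charge $c$; precise definitions are given in the
next section. The basic example is the vacuum representation $U_{c,0}$ of
${\rm Diff}^+(S^1)$, moved to the line by the Cayley transform. We call $U$
{\it locally equivalent} to $U_{c,0}$ if for each bounded open interval $I$
there is a unitary $W_I$ such that
\begin{equation}\label{loceq}
W_I\,T_{c,0}(f)\,W_I^*=T(f)\qquad\text{whenever }{\rm supp}\,f\subset I .
\end{equation}
This says that $U$ defines a locally normal representation of the Virasoro net
\begin{equation}
\A_c(I)=\{e^{iT_{c,0}(f)}\,|\;{\rm supp}\,f\subset I\}''
\end{equation}
on the line. It is the condition under which the operator algebraic theory
applies to $U$.

On the circle the situation is understood. Positive energy representations
decompose into the highest weight representations $U_{c,h}$
\cite{Carpi,NS}. For $c\geq1$, Buchholz and Schulz-Mirbach \cite{BSM} proved
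that $U_{c,h}$ is locally equivalent to $U_{c,0}$ when $h\geq\frac{c-1}{24}$,
and Weiner \cite{Weiner} settled the remaining weights. For connected
manifolds of dimension at least two, Janssens and Niestijl \cite{JN} showed
that positive energy forces the identity component of the diffeomorphism group
to act trivially.

The line is different from both cases. The generator of translations need not
have an eigenvector, so there is no distinguished vector from which to build
the representation. Many examples do not come from the circle, such as
solitons \cite{DVIT} and the ground state representations of \cite{Tanimoto}.
There are also thermal representations \cite{CLTW}, in which the energy is
bounded from below only locally. These examples are all constructed from the
net, so they are locally equivalent to the vacuum from the outset. The problem
is whether positivity of energy by itself has this consequence. For loop
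groups an implication of this kind, even with half-lines in place of bounded
intervals, was conjectured by Henriques \cite[Conjecture 34]{Henriques}.
Tanimoto \cite{Tanimoto} showed that the half-line version fails for the
$U(1)$ current. As far as we know, for $\diffc$ the question was open at every
positive central charge.

We answer it for all $c\geq 1$, and under a weaker hypothesis. If $T(f)$ is
bounded from below for {\it one} nonzero $f\geq0$, then (\ref{loceq}) holds on
every bounded interval (Theorem \ref{main}). Positivity of the generator of
translations implies this hypothesis. The converse implication is the quantum
energy inequality of Fewster and Hollands \cite{FH}. Thus for $c\geq1$ that
inequality determines the representation locally, and in particular it forces
the local von Neumann algebras to be type III$_1$ factors. For $c<1$ we show
that only $c=0$ and the discrete series can occur. We do not prove local
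equivalence for these remaining values.

The strategy is that of \cite{Weiner}. There, the stress-energy field is
realized with the $U(1)$ current, and Weyl operators are continued
analytically to real exponentials. This expresses the state under study as
$\langle\zeta_L,\,\cdot\;\zeta_R\rangle$ with two different vectors.
Semiboundedness extends the resulting identity to arbitrary products of
exponentials, and positivity turns the functional into a normal state. In
\cite{Weiner} the continuation is in one parameter, the highest weight. Here
we shift the current by a complex function with infinitely many parameters,
and we prove that {\it every} state of bounded energy is locally a
superposition of the functionals so obtained.

Two further ingredients make this possible. First, on vectors of bounded
energy the energy lowering part of $T$ is bounded, and this allows an
expansion of the correlation functions at a point. Expansions of this general
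kind are familiar from \cite{FrH,Bostelmann}. Second, the expansion has to be
converted from Virasoro monomials to current monomials with control of the
coefficients. We do this by inverting the operator $\sum_{n>0}L_{-n}j_n$,
which is known from \cite{AMOS} to be a Calogero--Sutherland Hamiltonian. Its
imaginary part is definite at suitable non-real values of the charge.

\section{Preliminaries}

Let $\V=C_c^\infty(\RR,\RR)$, regarded as a space of vector fields. We write
$\gamma_*f=(\gamma'f)\circ\gamma^{-1}$, and
$\{\gamma,x\}=(\gamma''/\gamma')'-\frac12(\gamma''/\gamma')^2$ for the
Schwarzian derivative. Scalar products are linear in the second variable.

By a {\it stress-energy field} with central charge $c\in\RR$ on a nonzero
separable Hilbert space $\H$ we mean the following data: self-adjoint operators
$T(f)$ $(f\in\V)$, a projective unitary representation $U$ of $\diffc$ with
$U(\Exp f)=e^{iT(f)}$, and a dense subspace $\D$ which lies in the domain of
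each $T(f)$ and is invariant under all $T(f)$ and $U(\gamma)$. We require that
on $\D$ the operator $T(f)$ is linear in $f$ and that
\begin{align}
[T(f),T(g)]&=iT(fg'-f'g)+\frac{ic}{24\pi}\int f'''g\,dx, \label{comm}\\
U(\gamma)T(f)U(\gamma)^*&=T(\gamma_*f)-\frac{c}{24\pi}\int\{\gamma,x\}f\,dx.
\label{trans}
\end{align}
This is what a smooth projective representation with the Virasoro cocycle
gives upon differentiation, and it is all that we shall use of smoothness.
Being invariant under $e^{itT(f)}$, the space $\D$ is a core for $T(f)$. We say
that the field has {\it positive energy} if there is a self-adjoint $P\geq0$,
defined on $\D$, such that (\ref{trans}) also holds for $f=1$ with the
convention $T(1+g)=P+T(g)$.

For $c\geq1$ the vacuum field $T_{c,0}$ is an example. We shall use that
$T_{c,0}(f)$ is bounded from below for $f\geq0$ \cite{FH}, and that $\A_c(I)$
is a type III$_1$ factor \cite{FrG}.

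Next we recall the $U(1)$ current. Let $\F$ be the Fock space of operators
$b(p)$, $p>0$, with $[b(p),b(q)^*]=p\,\delta(p-q)$. It has vacuum $\Omega$ and
energy operator $P_0=\int_0^\infty b(p)^*b(p)\,dp$. For $\beta\geq0$ put
\begin{equation}
J(x)=\int_0^\infty\big(b(p)e^{-ipx}+b(p)^*e^{ipx}\big)dp,\qquad
T_\beta(x)=\frac1{2\pi}\Big(\tfrac12:\!J^2\!:(x)+\beta J'(x)\Big).
\end{equation}
Then $\langle\Omega,J(x)J(y)\Omega\rangle=-(x-y-i0)^{-2}$ and
$[J(x),J(g)]=2\pi ig'(x)$. The field $T_\beta$ is translation covariant and
satisfies (\ref{comm}) with $c=1+12\beta^2$. By \cite[Section 4]{BSM}, see also
\cite[Section 3.2]{Tanimoto}, the map
\begin{equation}\label{bsm}
e^{iT_\beta(f)}\mapsto e^{iT_{c,0}(f)}\qquad({\rm supp}\,f\subset I)
\end{equation}
extends to an isomorphism of the generated von Neumann algebra onto $\A_c(I)$.
It is given by restriction to the subspace generated by $\Omega$, and it is
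injective because $\Omega$ is separating for the local algebras of the current.
In particular $T_\beta(f)$ is bounded from below for $f\geq0$. We also have
\begin{equation}\label{fockbound}
\pm T_\beta(f)\leq C\|f\|_{H^1}(P_0+1)
\end{equation}
in the sense of forms, where $H^k$ denotes the Sobolev space. Indeed, the
$b^*b$ term is bounded by $\|f\|_\infty P_0$. The other terms are estimated by
the Cauchy--Schwarz inequality together with
$\|b(k)^*\eta\|^2\leq\|k\|_2^2\langle\eta,P_0\eta\rangle
+\|\eta\|^2\int p|k(p)|^2dp$.

We need two classical facts on holomorphic functions; see \cite{Koosis}.
\begin{itemize}
\item[(A)] If $F\neq0$ is bounded and continuous on the closed upper half
plane and holomorphic inside, then $\int\log|F(t)|\,(1+t^2)^{-1}dt>-\infty$.
\item[(B)] (A special case of Levinson's $\log\log$ theorem.) For a fixed
$\alpha$ and a fixed plane domain, the holomorphic functions satisfying
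$|F(\mu)|\leq\exp(\alpha|\im\mu|^{-2})$ are uniformly bounded on each compact
subset of the domain.
\end{itemize}

Finally, for $g\in\V$ with $g>-1$, let $\gamma_g$ be the diffeomorphism which
is the identity near $-\infty$ and solves $\gamma'=1+g\circ\gamma$. Near
$+\infty$ it is the translation by $\sigma(g)=\int g/(1+g)\,dx$. Moreover
\begin{equation}\label{schw}
(\gamma_g)_*1=1+g,\qquad
-\frac c{24\pi}\int\{\gamma_g,x\}\,dx=S(g):=\frac c{48\pi}\int\frac{g'^2}{1+g}\,dx .
\end{equation}
For $0\leq f\in\V$ we have $f'^2\leq2\|f''\|_\infty f$, so
$\epsilon S(f/\epsilon)$ stays bounded as $\epsilon\downarrow0$. The next lemma
is a version of the argument of \cite{FH}.

\begin{lemma}\label{qei}
If $T$ has positive energy, then $T(f)$ is bounded from below for all $f\geq0$.
\end{lemma}
\begin{proof}
Choose $k\in\V$ with $0\leq k\leq\frac12$, with support disjoint from that of
$f$, and with $\int k$ larger than the measure of ${\rm supp}\,f$. For each
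$\epsilon>0$ there is a $u\in[0,1]$ such that $g=f/\epsilon-uk$ has
$\sigma(g)=0$. Then $\gamma_g\in\diffc$, and (\ref{trans}) gives
$P+T(g)+S(g)\geq0$ on $\D$. Take the expectation in a fixed vector of $\D$,
multiply by $\epsilon$, and let $\epsilon\to0$. Only $T(f)$ and the bounded
term $\epsilon S(f/\epsilon)$ survive.
\end{proof}

\section{Energy bounds from one semibounded generator}

From now on $T$ is a stress-energy field, and $f_0\in\V$ is a nonzero,
nonnegative function for which $T(f_0)$ is bounded from below. We let $P$ be
$T(f_0)$ plus a constant, chosen so that $P\geq0$. The first step is to pass to
a coordinate in which the flow of $f_0$ is the translation.

\begin{lemma}\label{straight}
There are self-adjoint operators $\tilde T(g)$ $(g\in\V)$ with the following
properties.
\begin{itemize}
\item[i)] For each bounded open interval $K$ there is a $\psi_K\in\diffc$ such
that $\tilde T(g)=U(\psi_K)^*T(g)U(\psi_K)$ whenever ${\rm supp}\,g\subset K$.
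\item[ii)] $e^{itP}\tilde T(g)e^{-itP}=\tilde T(g(\cdot-t))$.
\item[iii)] $P+\tilde T(g)+S(g)\geq0$ on $\D$ whenever $g>-1$.
\end{itemize}
\end{lemma}
\begin{proof}
On a component of $\{f_0>0\}$ let $\psi$ be a primitive of $1/f_0$. It maps
this component diffeomorphically onto $\RR$. Choose $\psi_K\in\diffc$ equal to
$\psi$ on $\psi^{-1}(K)$, and define $\tilde T(g)$ by i). By (\ref{trans}) the
result does not depend on $K$ or on the choice of $\psi_K$. The vector field
$f_1=(\psi_K)_*f_0$ equals $1$ on $K$, and $U(\psi_K)PU(\psi_K)^*$ is $T(f_1)$
plus a constant. If $K$ is large, $\Exp(tf_1)$ is a translation near
${\rm supp}\,g$, so (\ref{trans}) gives ii).

For iii), choose $x_1$ so large that $\gamma_g$ is the translation by
$\sigma=\sigma(g)$ on a neighbourhood of $[x_1,\infty)$. Let $K$ contain
${\rm supp}\,g$, $x_1$ and $x_1+\sigma$. Define $\gamma$ to be $\gamma_g$ on
$(-\infty,x_1]$ and $\Exp(\sigma f_1)$ on $[x_1,\infty)$. Then
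$\gamma\in\diffc$ and $\gamma_*f_1=f_1+g$. The half-line $[x_1,\infty)$ does not
contribute to the integral in (\ref{trans}). Indeed, for $s$ between $0$ and
$\sigma$,
$$
\frac d{ds}\int_{x_1}^\infty\{\Exp(sf_1),x\}f_1\,dx
=\int_{x_1+s}^\infty f_1'''f_1\,dx
=\Big[f_1''f_1-\tfrac12f_1'^2\Big]_{x_1+s}^\infty=0 .
$$
By (\ref{schw}) we get $U(\gamma)T(f_1)U(\gamma)^*=T(f_1)+T(g)+S(g)$, and iii)
follows from $P\geq0$.
\end{proof}

By i), the field $\tilde T$ satisfies (\ref{comm}), and it is enough to prove
(\ref{loceq}) for $\tilde T$. {\it Until the proof of Theorem \ref{main} we
write $T$ for $\tilde T$.} Let $\W=\bigcap_kH^k(\RR,\CC)$, and let $\S$ be the
Fr\'echet space of smooth vectors of $P$.

\begin{corollary}\label{bounds}
For $0\leq f\in\V$ the operator $T(f)$ is bounded from below. The map $T$
extends to a continuous, complex linear map from $\W$ to operators on $\S$.
The extension satisfies (\ref{comm}) and translation covariance, and
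\begin{equation}\label{opbound}
\|T(f)(P+1)^{-1}\|\leq C\|f\|_{H^2},\qquad
(P+1)^mT(f)=\sum_{k=0}^m\binom mk i^k\,T(f^{(k)})(P+1)^{m-k}.
\end{equation}
The relations (\ref{opbound}) also hold for $T_\beta$ and $P_0$.
\end{corollary}
\begin{proof}
For the first claim apply iii) to $f/\epsilon$, multiply by $\epsilon$ and let
$\epsilon\to0$. Applying iii) to $\pm f/(2\|f\|_{H^1})$ gives
$\pm T(f)\leq C\|f\|_{H^1}(P+1)$ on $\D$. The space $\D$ is contained in $\S$
and is invariant under $e^{itP}$, so it is dense in $\S$. Since
$[P,T(f)]=iT(f')$, the commutator obeys a form bound of the same type, with
$\|f\|_{H^2}$. By the commutator theorem \cite[Section X.5]{RS}, form bounds by
$P+1$ on an operator and on its commutator with $P$ give the operator bound in
(\ref{opbound}). The second formula is the Leibniz rule. The extension to $\W$
follows because $C_c^\infty$ is dense in $\W$. For $T_\beta$ use
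(\ref{fockbound}) in place of iii).
\end{proof}

We shall have to recover exponentials from their Taylor coefficients. We do not
have convergence of the Taylor series, but a Gevrey estimate will be enough, as
in the theory of semi-analytic vectors \cite{MM}. Let $\G$ be the set of
$f\in\V$ such that $\sup|f^{(k)}|\leq C^{k+1}k!^{3/2}$ for some $C$ and all $k$.
This is an algebra, and it contains nonnegative cutoff functions and mollifiers
with arbitrarily small support.

\begin{lemma}\label{gevrey}
Let $f_1,\ldots,f_k\in\G$ and $\tau>0$. Let $p_n(t)$ be the sum of the terms of
degree less than $n$ in the formal expansion of
$e^{itT(f_1)}\cdots e^{itT(f_k)}$. There is a constant $M$ such that
$$
\big\|\big(e^{itT(f_1)}\cdots e^{itT(f_k)}-p_n(t)\big)\eta\big\|
\leq M^nn!^{1/2}|t|^n\,\|e^{\tau P^{2/3}}\eta\|
$$
for all $n\geq1$, $t\in\RR$ and $\eta$ in the domain of $e^{\tau P^{2/3}}$. The
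same holds for $T_\beta$ and $P_0$.
\end{lemma}
\begin{proof}
Assume $\|e^{\tau P^{2/3}}\eta\|=1$. Choose $C$ such that
$\|T(f_j^{(l)})(P+1)^{-1}\|\leq C^{l+1}l!^{3/2}$ for all $j,l$. Then choose
$R\geq2C$, independent of $\eta$, such that $\|(P+1)^m\eta\|\leq R^mm!^{3/2}$
for all $m$. We claim that each product $X$ of $n$ of the operators $T(f_j)$
satisfies
$$
\|(P+1)^mX\eta\|\leq(2C)^nR^{m+n}(m+n)!^{3/2}\qquad(m\geq0).
$$
This follows by induction on $n$ from (\ref{opbound}), because
$\binom ml\,l!^{3/2}(m+n-l)!^{3/2}\leq(m+n)!^{3/2}$ and
$\sum_lC^{l+1}R^{-l}\leq2C$.

Now expand the exponentials one at a time, starting from the right, each as far
as needed to reach total degree $n$. For a self-adjoint $A$, the remainder of
order $l$ of $e^{itA}\eta'$ has norm at most $|t|^l\|A^l\eta'\|/l!$. So the
total remainder is at most
$$
|t|^n\sum_{l_1+\cdots+l_k=n}
\frac{\|T(f_1)^{l_1}\cdots T(f_k)^{l_k}\eta\|}{l_1!\cdots l_k!}
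\leq|t|^n\frac{k^n}{n!}(2CR)^nn!^{3/2}.\qedhere
$$
\end{proof}

\section{Expectations in vectors of bounded energy}

Fix $E>0$. Let $\H_E\subset\S$ be the spectral subspace of $P$ for $[0,E]$, and
let $\Pi$ be the projection onto it. It is convenient to use the distribution
$\Theta(x)=-2\pi T(x)$ and the operators
$L(f)=iT(f)=\frac1{2\pi i}\int f\,\Theta\,dx$. They satisfy
\begin{equation}\label{commL}
[L(f),L(g)]=L(f'g-fg')+\frac c{12}\,\frac1{2\pi i}\int f'''g\,dx .
\end{equation}
For $n\geq2$ and $\im z<0$ the function $x\mapsto(x-z)^{1-n}$ belongs to $\W$.
We put $\ell_n(z)=L((x-z)^{1-n})$.

\begin{lemma}\label{lower}
The operators $\ell_n(z)$ leave $\H_E$ invariant. On $\H_E$ we have
$\ell_n(z)=e^{izP}A_ne^{-izP}$ with bounded operators $A_n$. Together with
$A_1=iP|_{\H_E}$ these satisfy
$$
[A_m,A_n]=(n-m)A_{m+n},\qquad\sum_{n\geq1}\|A_n\|R^n<\infty\quad\text{for all }R>0 .
$$
\end{lemma}
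\begin{proof}
Let $\xi\in\H_E$, and let $\eta$ have energy in a compact interval
$[E+\delta,E']$ with $\delta>0$. The entire function
$t\mapsto\langle\eta,e^{itP}\ell_n(z)e^{-itP}\xi\rangle$ is
$O(e^{-\delta\,\im t})$ in the upper half plane. In the lower half plane it
equals $\langle\eta,\ell_n(z+t)\xi\rangle$, which is bounded by
(\ref{opbound}). Hence it vanishes, which proves invariance.

By covariance and analyticity, $A_n=e^{-izP}\ell_n(z)e^{izP}|_{\H_E}$ does not
depend on $z$. The commutation relations follow from (\ref{commL}) and
covariance. The central term is absent, because its integrand is holomorphic
and decays in the upper half plane. In particular
$A_n=({\rm ad}\,A_1)^{n-2}(A_2)/(n-2)!$ for $n\geq2$, which gives the estimate.
\end{proof}

Let $L_n$ be the usual generators of the Virasoro algebra, and let $\n$ be the
subalgebra spanned by the $L_{-n}$ with $n\geq1$. By the lemma, the formula
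\begin{equation}\label{action}
L_{-n}\cdot X=-A_n^*X-XA_n
\end{equation}
defines a representation of $\n$ on the bounded operators on $\H_E$. The Verma
module $M(c,0)$ is freely generated over the enveloping algebra $U(\n)$ by its
highest weight vector $v_0$. We can therefore define
$$
Y(uv_0)=u\cdot1\qquad(u\in U(\n)).
$$
Since $L_{-1}\cdot1=0$, the map $Y$ factors through the vacuum module
$V_c=M(c,0)/U(\n)L_{-1}v_0$. On any Virasoro module we write
${\sf L}(z)=\sum_nL_nz^{-n-2}$.

\begin{proposition}\label{merom}
The distribution $\Pi\,\Theta(x_1)\cdots\Theta(x_k)\,\Pi$ is the boundary value,
from the region $\im z_1<\cdots<\im z_k$, of a meromorphic function $W_k$ on
$\CC^k$ with poles only on the diagonals. The Laurent expansion of $W_k$ for
$|z_1|>\cdots>|z_k|$ is $Y({\sf L}(z_1)\cdots{\sf L}(z_k)v_0)$.
\end{proposition}
\begin{proof}
Put $\Theta_-(z)=-\ell_2(z)$ for $\im z<0$, and $\Theta_+(z)=L((x-z)^{-1})$ for
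$\im z>0$. The Cauchy transforms of a test function converge in $\W$ to its
positive and negative frequency parts. Hence
$\Theta(y)=\Theta_+(y+i0)+\Theta_-(y-i0)$ on $\S$. The operator $\Theta_+(z)$ is
the formal adjoint of $\Theta_-(\bar z)$, so Lemma \ref{lower} gives
$$
\Theta_-(z)\Pi=-\sum_{n\geq2}z^{n-2}A_n\Pi,\qquad
\Pi\,\Theta_+(z)=-\sum_{n\geq2}z^{n-2}A_n^*\Pi .
$$
Both right hand sides are entire in $z$. By (\ref{commL}),
\begin{equation}\label{ope}
[\Theta_-(z),\Theta(x)]=\frac{c/2}{(z-x)^4}+\frac{2\Theta(x)}{(z-x)^2}
+\frac{\Theta'(x)}{z-x}.
\end{equation}
Split the first factor of a product of fields, and commute $\Theta_-$ to the
right. By induction, the first claim holds for the functions defined by $W_0=1$
and
\begin{align*}
W_{k+1}(z,z_1,\ldots,z_k)={}&\sum_{n\geq2}z^{n-2}L_{-n}\cdot W_k
+\sum_{j=1}^k\Big(\frac2{(z-z_j)^2}+\frac{\partial_{z_j}}{z-z_j}\Big)W_k\\
&+\sum_{j=1}^k\frac{c/2}{(z-z_j)^4}\,W_{k-1}(z_1,\ldots,\widehat{z_j},\ldots,z_k),
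\end{align*}
where $W_k=W_k(z_1,\ldots,z_k)$.

In $V_c$, split ${\sf L}(z)$ into $\sum_{n\geq2}L_{-n}z^{n-2}$ and
$\sum_{n\geq-1}L_nz^{-n-2}$. The second part annihilates $v_0$. Its commutator
with ${\sf L}(x)$ is the analogue of (\ref{ope}), expanded for $|z|>|x|$. So the
series $Y({\sf L}(z_1)\cdots{\sf L}(z_k)v_0)$ satisfy the same recursion.
\end{proof}

So far $c$ has been an arbitrary real number. We record the restriction that
the hypothesis puts on it.

\begin{corollary}\label{admissible}
Either $c\geq1$, or $c=1-\frac6{m(m+1)}$ for an integer $m\geq2$.
\end{corollary}
\begin{proof}
Take $E$ large enough that $\H_E$ contains a unit vector $\xi$. The functions
$(x\pm i)^{-k}$, $k\geq1$, span a Lie algebra of vector fields. For $g$ in it,
put $g_\epsilon(x)=\epsilon g(x/\epsilon)$. The commutation relations of the
operators $L(g_\epsilon)$ do not depend on $\epsilon$. If $g=(x+i)^{-k}$, then
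$L(g_\epsilon)=\epsilon^{k+1}\ell_{k+1}(-i\epsilon)$, and this tends to zero in
norm on $\H_E$.

In a product of the $L(g_\epsilon)$, commute the factors with a pole at
$-i\epsilon$ to the right, and those with a pole at $i\epsilon$ to the left. As
$\epsilon\to0$, the expectation in $\xi$ tends to the scalar term of this
ordering. In the coordinate $w=(x-i)/(x+i)$ our vector fields are Laurent
polynomials. Those with a pole at $x=-i$ are regular at $w=0$, so they
annihilate $v_0\in V_c$. Those with a pole at $x=i$ have poles of all orders at
$w=0$, so they generate $V_c$ from $v_0$. The scalar term is therefore the
expectation in $v_0$ for the invariant Hermitian form of $V_c$, and this form is
positive semidefinite. The claim is now the theorem of Friedan, Qiu and Shenker
\cite{FQS}.
\end{proof}

\section{Representing expectations by complex shifts of the current}

From now on $c=1+12\beta^2$ with $\beta\geq0$. Consider the algebraic Fock
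module $F_\mu$ of the relations $[j_m,j_n]=m\delta_{m,-n}$, on which
$j_0=\mu\in\CC$. It has the basis
$$
e_\m=\prod_{n\geq1}j_{-n}^{m_n}e_0,
$$
indexed by finitely supported sequences $\m=(m_1,m_2,\ldots)$ of nonnegative
integers. The level of $e_\m$ is $|\m|=\sum nm_n$, and we write
$\m!=\prod m_n!$. With $j(z)=\sum j_nz^{-n-1}$, the field
\begin{equation}\label{fockL}
{\sf L}(z)=\tfrac12:\!j(z)^2\!:+\,i\beta j'(z)
\end{equation}
gives a representation of the Virasoro algebra with central charge $c$. The
vector $e_0$ is a highest weight vector of weight
$h(\mu)=\frac12\mu^2-i\beta\mu$; see \cite{Kac}. Note that $-2\pi T_\beta$ is
given by the same expression (\ref{fockL}) in the field $j=iJ$.

We equip $F_\mu$ with an auxiliary scalar product. The $e_\m$ are orthogonal,
and $\|e_\m\|^2=\m!\prod(2n)^{m_n}$. Thus $j_n^*=\frac12j_{-n}$ for $n>0$. The
factor $\frac12$ is chosen for the sake of the following lemma.

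\begin{lemma}\label{invert}
Suppose that $\im\mu\neq0$ and $\beta\,\im\mu\geq0$. Then every $v\in F_\mu$ of
level $N\geq1$ can be written as
$$
v=\sum_{n=1}^NL_{-n}w_n,\qquad\|w_n\|\leq\frac{\|v\|}{|\im\mu|\sqrt N},
$$
where $w_n$ has level $N-n$. Consequently $u\mapsto ue_0$ is a bijection from
$U(\n)$ onto $F_\mu$.
\end{lemma}
\begin{proof}
For $n\geq1$ we have
$$
L_{-n}=\sum_{k\geq1}j_{-n-k}j_k+\frac12\sum_{k=1}^{n-1}j_{-k}j_{k-n}
+\big(\mu+i\beta(n-1)\big)j_{-n}.
$$
Put $B=\sum_{k,n\geq1}j_{-n-k}j_kj_n$. Then
$B^*=\frac12\sum_{k,l\geq1}j_{-k}j_{-l}j_{k+l}$, and so
$$
H:=\sum_{n\geq1}L_{-n}j_n=B+B^*+\sum_{n\geq1}\big(\mu+i\beta(n-1)\big)j_{-n}j_n .
$$
The operators $j_{-n}j_n=2j_n^*j_n$ are positive, and at level $N$ their sum is
$N$. Hence $|\im\langle w,Hw\rangle|\geq N|\im\mu|\,\|w\|^2$ at that level. So
$H$ is invertible there, with $\|H^{-1}\|\leq(N|\im\mu|)^{-1}$. As
$\|j_nw\|\leq\sqrt N\|w\|$, we may take $w_n=j_nH^{-1}v$. By induction the map
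$u\mapsto ue_0$ is onto. It is then bijective, since the graded dimensions agree.
\end{proof}

Whenever $u\mapsto ue_0$ is bijective, we define $Y_\mu(ue_0)=u\cdot1$ by means
of (\ref{action}). We want to use the weight $h(\mu)=0$. If $\beta>0$, this is
attained at $\mu=2i\beta$, where the lemma applies. If $\beta=0$ it is attained
only at $\mu=0$, and we shall reach it by analytic continuation. To cover both
cases, let $\varpi$ be the point mass at $2i\beta$ when $\beta>0$, and the
uniform probability measure on the circle $|\mu|=\frac12$ when $\beta=0$.

\begin{corollary}\label{decay}
The map $Y_\mu$ is defined for all $\mu$ in the support of $\varpi$. For each
$R>0$ there is a constant $C_R$ such that for all these $\mu$ and all $\m$,
\begin{equation}\label{Ybound}
\|Y_\mu(e_\m)\|\leq C_RR^{-|\m|}\sqrt{\m!}\,.
\end{equation}
Moreover, for all $n_1,\ldots,n_k\in\ZZ$,
\begin{equation}\label{mean}
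\int Y_\mu(L_{n_1}\cdots L_{n_k}e_0)\,d\varpi(\mu)=Y(L_{n_1}\cdots L_{n_k}v_0).
\end{equation}
\end{corollary}
\begin{proof}
Let $\mu$ be as in Lemma \ref{invert}. Denote by $y_N$ the norm of $Y_\mu$ on
level $N$, so that $y_0\leq1$. Put $a=2|\im\mu|^{-1}\sum_n\|A_n\|R^n$. Since
$Y_\mu(L_{-n}w)=L_{-n}\cdot Y_\mu(w)$, the lemma gives
$$
R^Ny_N\leq\frac a{\sqrt N}\,\max_{l<N}R^ly_l .
$$
Therefore
\begin{equation}\label{yN}
R^Ny_N\leq\sup_l\frac{a^l}{\sqrt{l!}}\leq e^{a^2/2}.
\end{equation}
We have $\|e_\m\|\leq2^{|\m|/2}\sqrt{\m!}$, and $R$ is arbitrary. This proves
(\ref{Ybound}) for $\beta>0$.

Let $\beta=0$. The Verma module $M(1,h)$ is irreducible unless $h=n^2/4$ for an
integer $n$ \cite{Kac}. Hence $u\mapsto ue_0$ is bijective throughout the domain
$0<|\mu|<1/\sqrt2$. Its matrix at each level is polynomial in $\mu$, so
$Y_\mu(e_\m)$ is holomorphic in this domain. By (\ref{yN}), the matrix elements
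of $R^{|\m|}Y_\mu(e_\m)/\|e_\m\|$ between unit vectors are bounded by
$\exp(\alpha|\im\mu|^{-2})$, with $\alpha$ independent of $\m$. By (B) they are
uniformly bounded on $|\mu|=\frac12$. This proves (\ref{Ybound}) for $\beta=0$.

Finally, on a highest weight vector of weight $h$, the product
$L_{n_1}\cdots L_{n_k}$ acts as an element $u(h)\in U(\n)$ which is polynomial
in $h$. In both cases $\int u(h(\mu))\,d\varpi(\mu)=u(0)$, which is (\ref{mean}).
\end{proof}

We can now express the correlation functions of $T$ through pairs of vectors in
the Fock space $\F$.

\begin{proposition}\label{pairs}
Let $I$ be a bounded open interval with closure in $(0,\infty)$, and let
$\xi\in\H_E$. There are a number $\tau>0$, a complex measure $\nu$ on a
parameter space, and measurable $\F$-valued functions $\zeta_L,\zeta_R$ on this
space, such that
\begin{equation}\label{integrable}
\int\|\zeta_L\|\,\|e^{\tau P_0^{2/3}}\zeta_R\|\,d|\nu|<\infty
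\end{equation}
and such that for all $k\geq0$ and all $f_1,\ldots,f_k\in\V$ supported in $I$,
\begin{equation}\label{moments}
\langle\xi,T(f_1)\cdots T(f_k)\xi\rangle
=\int\langle\zeta_L,T_\beta(f_1)\cdots T_\beta(f_k)\zeta_R\rangle\,d\nu .
\end{equation}
\end{proposition}
\begin{proof}
{\it The vectors.} Choose $\chi\in\G$ with support in $(0,\infty)$ and equal to
$1$ on $I$. For $\mu\in\CC$ and a finitely supported complex sequence
$\rho=(\rho_1,\rho_2,\ldots)$ put
$$
g(x)=-\frac{\chi(x)}{2\pi}\Big(\mu\log x+\sum_n\frac{\rho_n}nx^n\Big),\qquad
\zeta_R=e^{J(g)}\Omega,\qquad\zeta_L=e^{-J(\bar g)}\Omega .
$$
By Cauchy's estimates there are $C$ and $r\geq1$ such that
$\sup|(\chi x^n)^{(l)}|\leq r^nC^{l+1}l!^{3/2}$ for all $n,l$. So for some
$\tau>0$ the Fourier transform of $\chi x^n$ is
$O(r^ne^{-2\tau|p|^{2/3}})$, uniformly in $n$. A bound of the same type holds
for $\chi\log x$. The vector $e^{J(g)}\Omega$ is the exponential vector of
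$J(g)\Omega$, multiplied by $\exp(\frac12\langle\Omega,J(g)^2\Omega\rangle)$.
Since $p^{2/3}$ is subadditive, we obtain for $\mu\in{\rm supp}\,\varpi$
\begin{equation}\label{coh}
\|\zeta_L\|\,\|e^{\tau P_0^{2/3}}\zeta_R\|
\leq\exp\Big(C\big(1+\sum_n|\rho_n|r^n\big)^2\Big).
\end{equation}

{\it Their correlation functions.} If $\mu$ and $\rho$ are purely imaginary,
then $e^{J(g)}$ is a Weyl operator and $\zeta_L=\zeta_R$. On $I$, conjugation by
this operator replaces $j=iJ$ with
$$
j(x)+\frac\mu x+\sum_n\rho_nx^{n-1}.
$$
Thus on $I^k$, the expectation of $\prod_l(-2\pi T_\beta(x_l))$ between
$\zeta_L$ and $\zeta_R$ is the boundary value, from
$\im z_1<\cdots<\im z_k$, of a rational function $Q_k(z;\mu,\rho)$. This function
is obtained by substituting the shifted field into (\ref{fockL}) and applying
Wick's theorem with the contraction $(z-w)^{-2}$. Both sides are entire in
$(\mu,\rho)$, so the statement holds for all complex values. Write
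$$
Q_k(z;\mu,\rho)=\sum_\m\rho^\m Q_{k,\m}(z;\mu),\qquad
\rho^\m=\prod_n\rho_n^{m_n}.
$$
Only sequences with $\sum m_n\leq2k$ occur. After multiplication by
$\prod z_l^2\prod_{l<l'}(z_l-z_{l'})^4$, the function $Q_{k,\m}$ is a polynomial.
On a given compact set it is bounded by $C^{|\m|+1}$, uniformly for
$\mu\in{\rm supp}\,\varpi$.

The linear functional $e_\m\mapsto\rho^\m$ on $F_\mu$ turns the creation part of
$j(z)$ into $\sum\rho_nz^{n-1}$. Hence Wick's theorem in $F_\mu$ gives
\begin{equation}\label{wick}
{\sf L}(z_1)\cdots{\sf L}(z_k)e_0=\sum_\m Q_{k,\m}(z;\mu)\,e_\m ,
\end{equation}
where the right hand side is expanded for $|z_1|>\cdots>|z_k|>0$.

{\it The measure.} Let $\lambda_\m$ be the Haar probability measure of the torus
$$
|\rho_n|=\sqrt{m_n}\,(2r)^{-n}\qquad(n\geq1).
$$
The coordinates with $m_n=0$ vanish on it. Integration against
$\rho^{-\m}d\lambda_\m$ extracts the coefficient of $\rho^\m$ from a function
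which is entire in $\rho$. On the set of triples $(\mu,\m,\rho)$ define
$$
d\nu=\langle\xi,Y_\mu(e_\m)\xi\rangle\;\rho^{-\m}\,d\lambda_\m(\rho)\,d\varpi(\mu).
$$
On the torus we have $\sum|\rho_n|r^n\leq\sqrt{|\m|}$ and
$|\rho^{-\m}|\leq(2r)^{|\m|}/\sqrt{\m!}$. There are at most $2^N$ sequences of
level $N$. By (\ref{Ybound}) and (\ref{coh}), level $N$ contributes at most
$C_RR^{-N}C^{N+1}$ to the total variation of $\nu$ and to the integral
(\ref{integrable}), with $C$ independent of $R$. Taking $R$ large shows that
both are finite.

{\it The comparison.} Up to the factor $(-2\pi)^k$, the right hand side of
(\ref{moments}) is given by the boundary value of
$$
\int\sum_\m\langle\xi,Y_\mu(e_\m)\xi\rangle\,Q_{k,\m}(z;\mu)\,d\varpi(\mu).
$$
Here $\m!\leq(2k)!$ in all nonzero terms. By (\ref{Ybound}), after clearing the
denominators the sum converges locally uniformly on $\CC^k$. So it defines a
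meromorphic function, and boundary values can be taken term by term. By
(\ref{wick}) and (\ref{mean}), the Laurent expansion of this function is
$\langle\xi,Y({\sf L}(z_1)\cdots{\sf L}(z_k)v_0)\xi\rangle$. By Proposition
\ref{merom} the function is therefore $\langle\xi,W_k\xi\rangle$. The boundary
value of the latter gives the left hand side of (\ref{moments}), up to the same
factor.
\end{proof}

\section{Proof of local equivalence}

Fix $I$ as in Proposition \ref{pairs}, and let $\G_+(I)$ be the set of
nonnegative functions in $\G$ with support in $I$. By (\ref{integrable}), for
each $\xi\in\H_E$ the formula
$$
\varphi_\xi(X)=\int\langle\zeta_L,X\zeta_R\rangle\,d\nu
$$
defines a normal functional on the bounded operators of $\F$. As in
\cite{Weiner}, we use semiboundedness to identify its values on exponentials.

\begin{proposition}\label{exps}
For all $f_1,\ldots,f_k\in\G_+(I)$ and $t_1,\ldots,t_k\in\RR$,
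$$
\langle\xi,e^{it_1T(f_1)}\cdots e^{it_kT(f_k)}\xi\rangle
=\varphi_\xi\big(e^{it_1T_\beta(f_1)}\cdots e^{it_kT_\beta(f_k)}\big).
$$
\end{proposition}
\begin{proof}
Let $\Delta(t)$ be the difference of the two sides at $t_1=\cdots=t_k=t$. By
(\ref{moments}) their Taylor polynomials agree. So Lemma \ref{gevrey} and
(\ref{integrable}) give $|\Delta(t)|\leq CM^nn!^{1/2}|t|^n$ for all $n\geq1$.
Taking $n$ to be the integer part of $(eMt)^{-2}$, we find that
$|\Delta(t)|\leq Ce^{-\delta/t^2}$ for some $\delta>0$ and all small $t$.

All the generators involved are bounded from below. Hence, for large $\kappa$,
the function $e^{i\kappa t}\Delta(t)$ extends boundedly and continuously to the
closed upper half plane, and is holomorphic inside. By (A), $\Delta=0$.

Rescaling the functions $f_j$ now gives the claim whenever all $t_j\geq0$. As a
function of a single $t_j$, the difference of the two sides again has an
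extension of the same kind. If it vanishes on a half-line, then it vanishes
identically by (A). In this way the sign restrictions are removed one at a time.
\end{proof}

\begin{corollary}\label{normal}
There is a normal unital $*$-homomorphism of $\A_c(I)$ into the bounded
operators of $\H$ which maps $e^{iT_{c,0}(f)}$ to $e^{iT(f)}$ for every $f\in\V$
with support in $I$.
\end{corollary}
\begin{proof}
Consider formal linear combinations $w$ of words in the exponentials that appear
in Proposition \ref{exps}. Let $w_\beta$ and $w_T$ be their values for the two
fields, and let $\N$ be the von Neumann algebra generated by the $w_\beta$. For
$\xi\in\H_E$ we have $\varphi_\xi(w_\beta^*w_\beta)=\|w_T\xi\|^2\geq0$. By
Kaplansky's density theorem, the normal functional $\varphi_\xi$ is positive on
$\N$. Hence
$$
\|w_T\xi\|^2\leq\|w_\beta\|^2\varphi_\xi(1)=\|w_\beta\|^2\|\xi\|^2 .
$$
The union of the spaces $\H_E$ is dense in $\H$. So $w_\beta\mapsto w_T$ is a
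well-defined contractive $*$-homomorphism. Its vector functionals are normal for
a dense set of vectors, and therefore for all vectors. It thus extends to a
normal homomorphism $\theta$ on $\N$.

Each $f\in\G$ with support in $I$ is a difference of two elements of $\G_+(I)$.
By Trotter's product formula, $e^{iT_\beta(f)}$ lies in $\N$ and $\theta$ maps
it to $e^{iT(f)}$. Each $f\in\V$ with support in $I$ is a limit in $H^2$ of such
functions. By (\ref{opbound}) the corresponding generators converge on a core,
for both fields, so their exponentials converge strongly. The same conclusion
therefore holds for $f$. It remains to identify $\N$ with $\A_c(I)$ by
(\ref{bsm}).
\end{proof}

We return to the original notation and state the main result.

\begin{theorem}\label{main}
Let $T$ be a stress-energy field with central charge $c\geq1$, and let $U$ be
its representation of $\diffc$. The following conditions are equivalent.
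\begin{itemize}
\item[i)] $T(f)$ is bounded from below for some nonzero $f\geq0$.
\item[ii)] $T(f)$ is bounded from below for every $f\geq0$.
\item[iii)] For every bounded open interval $I$ there is a unitary $W_I$ such
that $W_IT_{c,0}(f)W_I^*=T(f)$ for all $f\in\V$ with support in $I$.
\end{itemize}
They hold whenever $T$ has positive energy. The unitary in iii) also satisfies
$W_IU_{c,0}(\gamma)W_I^*=U(\gamma)$ for all $\gamma$ with compact support in $I$.
\end{theorem}
\begin{proof}
Condition iii) implies ii) by \cite{FH}, and ii) implies i). Positive energy
implies ii) by Lemma \ref{qei}.

Assume i), and let $\tilde T$ be the field of Lemma \ref{straight}. Corollary
\ref{normal} gives a normal representation of $\A_c(I)$ for each bounded $I$
with closure in $(0,\infty)$. Both $\tilde T$ and $T_{c,0}$ are translation
covariant, so this restriction on $I$ can be dropped. Now $\A_c(I)$ is a type III
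factor and the Hilbert spaces are separable. Hence the representation is
implemented by a unitary $\tilde W_I$, that is,
$\tilde W_IT_{c,0}(f)\tilde W_I^*=\tilde T(f)$ for $f$ supported in $I$. By part
i) of Lemma \ref{straight}, the unitary $W_I=U(\psi_I)\tilde W_I$ satisfies iii).

Finally, the group of diffeomorphisms with compact support in $I$ is simple
\cite{Banyaga}. The exponentials of vector fields supported in $I$ generate a
nontrivial normal subgroup, hence the whole group. This proves the last
statement.
\end{proof}

\end{document}
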